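\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bz}{\mathbf z}
\DeclareMathOperator{\Var}{Var}

\title{Glauber Dynamics Mixes Rapidly on Unfrozen\\ $(\Delta+1)$-Colorings of Bounded-Degree Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bochner type inequalities recently lowered the number of colors needed for rapid mixing of the Glauber dynamics, first to $1.7408\Delta$ and eventually to the conjectured $\Delta+2$. With $\Delta+1$ colors there can be frozen colorings, from which the chain cannot move.

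We show that these are the only obstruction. On every connected graph of maximum degree $\Delta\ge3$ and for every $q\ge\Delta+1$, the Glauber dynamics on the unfrozen $q$-colorings has spectral gap at least $\Delta^{-O(\log\Delta)}/n$. The theorem extends to lists of size at least $\max\{\deg(v)+1,4\}$. The threshold $\Delta+1$ is best possible. For fixed $\Delta$ and $q=\Delta+1$, so are the order $1/n$ of the gap and the resulting $O(n^2)$ mixing time.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a graph on $n$ vertices with maximum degree $\Delta$, in which every vertex $v$ has a list of colors $\cL_v$. Let $\Omega$ be the set of proper colorings and $\mu$ the uniform distribution on it. A color of $\cL_v$ is \emph{available} at $v$ if no neighbor of $v$ has it. One step of the Glauber dynamics picks a uniformly random vertex and gives it a uniformly random available color.

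For $W\subseteq V$, let $P_W$ be the conditional expectation given the colors outside $W$, and let $D_W=I-P_W$. With $D=\sum_vD_v$, the transition matrix of the chain is $I-D/n$. We use the following standard bound.

\begin{fact}\label{fact:mix}
Suppose that all lists have size at most $q$. If the Glauber dynamics has spectral gap $\gamma$ on a communicating class, then its mixing time on that class is $O(n\log q/\gamma)$.
\end{fact}

Jerrum \cite{J95} proved rapid mixing for $q>2\Delta$ colors, and the long-standing conjecture was that $q\ge\Delta+2$ is enough. Coupling arguments reached $11\Delta/6$ \cite{V00} and later $1.809\Delta$ \cite{CDMPP19,CV25}.

\paragraph{Bochner Type Inequalities.}
For large $\Delta$, Li and Oveis Gharan \cite{LO26} proved a spectral gap of $\Omega(1/n)$ for lists of size $\alpha\Delta$ with $\alpha>\alpha^*\approx1.7408$. They did so by summing local Bochner inequalities over cones. Yang \cite{Y26} lowered the ratio to $1+1/e$, and Boban et al.\ \cite{B26} lowered it to any constant above $1$, again for large $\Delta$. Mizgerd \cite{M26} proved the conjecture: for $q$-colorings with $q\ge\Delta+2$, the gap is at least $\Delta^{-O(1)}/n$. He also reports an independent solution by Shi and Shao.

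\paragraph{Frozen Colorings.}
We call a vertex \emph{free} in $\bx\in\Omega$ if at least two colors are available at it. A coloring without free vertices is \emph{frozen}. Let $\Omega^*$ be the set of unfrozen colorings and $\mu^*$ the uniform distribution on it. The Glauber dynamics never leaves $\Omega^*$.

With $\Delta+2$ colors every vertex is always free. With $\Delta+1$ colors frozen colorings can exist, which is why the conjecture stops at $\Delta+2$. However, for connected graphs with $\Delta\ge3$, Feghali, Johnson and Paulusma \cite{FJP16} showed that the chain is still irreducible on $\Omega^*$. Cambie et al.\ \cite{C25} extended this to lists. Bonamy, Bousquet and Perarnau \cite{BBP21} showed that for fixed $\Delta$ the frozen colorings are exponentially rare, and that the mixing time on $\Omega^*$ can be $\Omega(n^2)$. We are not aware of a polynomial upper bound.

\begin{question}\label{q:main}
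Fix $\Delta\ge3$. Does the Glauber dynamics on the unfrozen $(\Delta+1)$-colorings of a connected graph mix in polynomial time?
\end{question}

\subsection{Main Contribution}
We answer Question~\ref{q:main} affirmatively, with the optimal spectral gap. The new difficulty at $\Delta+1$ colors is that the chain is not locally irreducible. A large region may contain no free vertex, and then nothing in it moves until a free vertex arrives from outside. Pinned instances need not be irreducible either, so the usual induction over pinnings breaks down.

The chain that resamples both endpoints of an edge has none of these problems. Our first theorem says that it is never faster than the Glauber dynamics by more than a polynomial in $q$.

\begin{theorem}[Main Technical Theorem]\label{thm:tech}
Let $G$ be connected with $n\ge2$, let $\max\{\deg(v)+1,4\}\le|\cL_v|\le q$ for all $v$, and suppose $\Omega^*\ne\emptyset$. Let $A\ge1$ be such that
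\begin{equation}\label{eq:edge}
\Var_\mu(g)\le A\sum_{e\in E}\|D_eg\|_\mu^2\qquad\text{for all }g:\Omega\to\R.
\end{equation}
Then $\Var_{\mu^*}(f)\le Aq^{O(1)}\langle f,Df\rangle_{\mu^*}$ for all $f:\Omega^*\to\R$.
\end{theorem}

Combining it with a bound on $A$ gives our main theorem. Logarithms are to base $2$, and implicit constants are absolute unless a subscript says otherwise.

\begin{theorem}[Main]\label{thm:main}
There is an absolute constant $C$ such that the following holds. Let $G$ be connected, let $s\ge1$ be an integer, and let $\deg(v)+s\le|\cL_v|\le q$ for all $v$. If $s=1$, assume also that every list has at least four colors and that $\Omega^*\neq\emptyset$. Then the Glauber dynamics on $\Omega^*$ has spectral gap at least
\[
\frac{r^{-C\log r}}{n},\qquad\text{where } r=\frac{2q}{s}.
\]
In particular, for $q$-colorings of $G\ne K_q$ with $\Delta\ge3$ and $q\ge\Delta+1$, the gap is at least $\Delta^{-O(\log\Delta)}/n$, and the mixing time from any unfrozen coloring is $O_\Delta(n^2\log q)$.
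\end{theorem}

For $s\ge2$ we have $\Omega^*=\Omega$. So for lists of size $\alpha\Delta$ we recover the gap $c_\alpha/n$ of \cite{LO26}, for every $\alpha>1$. The case $s\ge2$ is a short extension of Mizgerd's method to lists, and our main contribution is the case $s=1$. Section~\ref{sec:tight} shows that the number of colors and the dependence on $n$ are optimal.

We do not obtain a polynomial dependence on $\Delta$. At $q=\Delta+1$, our mixing bound is polynomial in $n$ when $\Delta\le2^{O(\sqrt{\log n})}$ and quasi-polynomial in general. For $q$-colorings with $q=\Delta+2$, the dependence on $\Delta$ in \cite{M26} is better than ours. The entire superpolynomial loss lies in our bound on $A$.

\subsection{Proof overview}
To bound $A$, we start from Mizgerd's Poincar\'e inequality for the chain that exchanges two colors on a bichromatic component that is a tree. A random pinning shows that large trees can be ignored. We flip the remaining trees recursively, by temporarily recoloring a centroid. An internal vertex of the tree sees one color twice, so it is free even with $\Delta+1$ colors. The recursion therefore stops only at single vertices and edges.

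Theorem~\ref{thm:tech} cannot be proved by simulating every edge update locally, because the nearest free vertex may be arbitrarily far away. Instead, we find a family of non-adjacent blocks of constant size that comes close to every vertex and carries a $1/(Aq^{O(1)})$ fraction of the variance. Given the other colors, the blocks are independent. Whatever those colors are, each block contains a free vertex with probability at least $15/16$. We show that in such a product space it is enough to update a block when it, or a nearby block, contains a free vertex. These updates can be simulated by Glauber moves in a window of constant size.

\subsection{Related work}
The three-color inequality (Lemma~\ref{lem:three}) and its summation over triples of colors are due to Mizgerd \cite{M26}. He also gives a comparison with the Glauber dynamics that loses $\Delta^{O(\log\Delta)}$ when $q\ge\Delta+2$. The pinning argument is the usual one from spectral independence \cite{ALO20,CE22,AJKPV24}. We find the blocks with the detectability lemma \cite{AALV09,AAV16}. The constrained chain on blocks is a version of the Fredrickson--Andersen model \cite{FA84}, and our analysis uses martingale ideas from the theory of kinetically constrained models \cite{CMRT09,MT19}.

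\section{Preliminaries}
Throughout, $\deg(v)+s\le|\cL_v|\le q$ with $s\ge1$, and $r=2q/s\ge2$. \emph{Pinning} a vertex deletes it and removes its color from the lists of its neighbors. This preserves both inequalities. Norms are in $L^2(\mu)$ unless stated otherwise, and $\cE(f)=\langle f,Df\rangle=\sum_v\|D_vf\|^2$. The operators $P_W$ are orthogonal projections, and $\|D_Wf\|$ is increasing in $W$.

If $v$ is not free, then its neighbors have distinct colors, all of which lie in $\cL_v$. This gives a way of creating free vertices.

\begin{fact}\label{fact:thaw}
Let $wuv$ be an induced path, none of whose vertices is free in $\bx$. Then exchanging the colors of $u$ and $v$ gives a proper coloring in which $w$ is free.
\end{fact}
\begin{proof}
We have $x_v\in\cL_u$, and $v$ is the only neighbor of $u$ with that color. The same holds with $u$ and $v$ interchanged, so the new coloring is proper. Also $x_u\in\cL_w$, and $u$ was the only neighbor of $w$ with that color. Since $v\not\sim w$, the color $x_u$ becomes available at $w$.
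\end{proof}

We use the following theorem only for graphs of constant size.

\begin{theorem}[Cambie et al.\ \cite{C25}]\label{thm:conn}
Let $H$ be a connected graph of maximum degree at least $3$, with lists of size at least $\deg_H(v)+1$. Then any two unfrozen proper list colorings of $H$ are joined by a sequence of proper list colorings in which consecutive ones differ at a single vertex.
\end{theorem}

\subsection{Kempe Trees}
Let $\alpha$ be a pair of colors. An \emph{$\alpha$-component} of $\bx$ is a component of the subgraph induced by $\{v:x_v\in\alpha\}$. A \emph{Kempe tree} of $\bx$ is a pair $(\alpha,T)$, where $T$ is an $\alpha$-component that is a tree and $\alpha\subseteq\cL_v$ for all $v\in T$. We usually omit $\alpha$. Each vertex lies in at most $q$ Kempe trees.

\emph{Flipping} $T$ exchanges the two colors on $T$ and gives a coloring $\bx^T\in\Omega$. The map $(\bx,T)\mapsto(\bx^T,T)$ is an involution. After a set $\Lambda$ is pinned, the Kempe trees of the new instance are exactly the old ones that avoid $\Lambda$. We write
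\[
\nabla_Tf(\bx)=f(\bx)-f(\bx^T)\qquad\text{and}\qquad\cW_k(f)=\E_\mu\sum_{T:|T|\le k}(\nabla_Tf)^2.
\]
Flips of size one are Glauber moves, so
\begin{equation}\label{eq:W1}
\cW_1(f)\le2q\,\cE(f).
\end{equation}

\begin{lemma}\label{lem:erg}
Flips of size at most two connect $\Omega$. If $s\ge2$, flips of size one suffice.
\end{lemma}
\begin{proof}
Fix $\bx$ and $v$, and suppose that $b\in\cL_v$ appears on at most one neighbor of $v$. Then we can give $v$ the color $b$. If no neighbor has it, we do so directly. Otherwise let $u$ be the neighbor colored $b$. If $u$ is free, we recolor $u$ first. If it is not, which requires $s=1$, then $\{u,v\}$ is a Kempe tree and we flip it.

More than half of the colors in $\cL_v$ have this property. So any two colorings can be made to agree at $v$. We then pin $v$ and use induction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
We need the following proposition, which is proved in Section~\ref{sec:trees}.

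\begin{proposition}\label{prop:two}
For every $s\ge1$ and $f:\Omega\to\R$, we have $\Var_\mu(f)\le r^{O(\log r)}\,\cW_2(f)/s$. If $s\ge2$, then also $\cW_2(f)\le13r\,\cW_1(f)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Theorem~\ref{thm:tech} and Proposition~\ref{prop:two}]
The case $n=1$ is trivial. If $s\ge2$, the proposition and \eqref{eq:W1} give $\Var_\mu(f)\le r^{O(\log r)}\cE(f)$, as required.

Let $s=1$. Flipping an edge $e$ does not change $P_ef$, so these flips contribute at most $4\|D_ef\|^2$ to $\cW_2(f)$. Every vertex lies in an edge, so $\cE(f)\le2\sum_e\|D_ef\|^2$. Hence
\[
\cW_2(f)\le(4q+4)\sum_e\|D_ef\|^2,
\]
and \eqref{eq:edge} holds with $A=q^{O(\log q)}$. Theorem~\ref{thm:tech} now gives the gap.

For $q$-colorings we take $s=q-\Delta$, so that $r\le2(\Delta+1)$. If $G$ is not complete, then $\Omega^*\ne\emptyset$ by Fact~\ref{fact:thaw}. If $G$ is complete and $n<q$, then every vertex is free. The mixing time follows from Fact~\ref{fact:mix}.
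\end{proof}

\section{Inequalities for Kempe Trees}\label{sec:trees}
We deduce Proposition~\ref{prop:two} from two lemmas.

\begin{lemma}\label{lem:cutoff}
For every $f$, we have $\displaystyle\Var_\mu(f)\le\frac2s\,\E_\mu\sum_Te^{-|T|/r}(\nabla_Tf)^2$.
\end{lemma}

\begin{lemma}\label{lem:halve}
For every even $k\ge4$, we have $\cW_k\le2k^2r\,\cW_{k/2}$. If $s\ge2$, then $\cW_2\le13r\,\cW_1$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Grouping the trees by dyadic size gives
\[
\Var_\mu(f)\le\frac2s\sum_{j\ge1}e^{-2^{j-1}/r}\,\cW_{2^j}(f)\le\frac{2\,\cW_2(f)}s\sum_{j\ge1}e^{-2^{j-1}/r}(2\cdot4^jr)^j.
\]
The terms with $2^j\le r^2$ add up to $r^{O(\log r)}$. Each other term is at most $\exp(-2^{j/2-1}+O(j^2))$, so these add up to $O(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $(\alpha,T)$ be a Kempe tree of $\bx$ with $2\le|T|\le k$. Choose $w\in T$ so that the components $T_1,\dots,T_d$ of $T-w$ have size at most $|T|/2$. If $|T|\ge3$, then $d\ge2$. The number of colors outside $\alpha$ that are available at $w$ is at least
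\[
|\cL_w|-2-(\deg(w)-d)\ge s+d-2.
\]
Pick one such color $c$ uniformly at random. We go from $\bx$ to $\bx^T$ by recoloring $w$ with $c$, flipping $T_1,\dots,T_d$, and giving $w$ its final color. This path has at most $k+1$ flips, each of size at most $k/2$.

We count the triples $(\bx,T,c)$ whose path uses a given flip from a given coloring $\by$. If it is the first or the last flip, the triple is determined by $\alpha$, for which there are at most $q$ choices. Otherwise $\alpha$ is known, and $w$ is one of at most $kq/2$ neighbors of the flipped tree. Then $c=y_w$, the tree $T$ consists of $w$ and the $\alpha$-components of $\by$ adjacent to it, and there are at most two choices for $\bx$. In total there are at most $(k+2)q$ triples.

If $|T|\ge3$, each $c$ has probability at most $1/s$. By Cauchy--Schwarz,
\[
\cW_k-\cW_2\le(k+1)(k+2)\frac qs\,\cW_{k/2},
\]
which gives the first claim. If $|T|=2$ and $s\ge2$, each $c$ has probability at most $2/s$. Taking $k=2$ then gives $\cW_2-\cW_1\le12r\,\cW_1$.
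\end{proof}

To prove Lemma~\ref{lem:cutoff}, we recall Mizgerd's inequality. Consider a loopless multigraph in which some vertices are \emph{marked}. An \emph{$\alpha$-cube} is the set of all colorings obtained from a given one by exchanging the two colors on some of its $\alpha$-components. It has one sign coordinate per component, and one character $\chi_S$ for each set $S$ of components.

A component is \emph{eligible} if it is a tree with no marked vertex; two parallel edges count as a cycle. Let $T_S$ be a smallest eligible member of $S$, with ties broken by a fixed order on vertex sets. On each $\alpha$-cube we define
\[
L_\alpha\chi_S=\frac{1}{|T_S|}\chi_S\qquad\text{and}\qquad B_\alpha\chi_S=\frac{|T_S|+2-|\partial T_S|}{2|T_S|^2}\chi_S,
\]
where $\partial T$ is the set of edges leaving $T$. Both are zero if $S$ has no eligible member.

\begin{lemma}[{Mizgerd \cite[Lemma 2.2]{M26}}]\label{lem:three}
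For every function $f$ on the proper $3$-colorings of a loopless multigraph with any set of marked vertices, we have $\|\sum_\alpha L_\alpha f\|^2\ge\sum_\alpha\langle f,B_\alpha f\rangle$ under the uniform measure.
\end{lemma}

Appendix~\ref{app:three} contains a proof for the reader's convenience. We sum this inequality over triples of colors as in \cite{M26}, using marked vertices to encode the lists.

\begin{lemma}\label{lem:poincare}
For every $f$, we have $\displaystyle\Var_\mu(f)\le\frac1{2s}\,\E_\mu\sum_T\frac{(\nabla_Tf)^2}{|T|}$.
\end{lemma}
\begin{proof}
Suppose all lists lie in $[p]$, where $p\ge3$. Form $G^+$ by adding a marked clique $z_1,\dots,z_p$ and joining $v$ to $z_c$ whenever $c\notin\cL_v$. Every $v\in V$ has degree at most $p-s$ in $G^+$. Let $L=\sum_\alpha L_\alpha$ act on functions of the $p$-colorings of $G^+$.

For disjoint $\alpha$ and $\beta$, the operators $L_\alpha$ and $L_\beta$ are PSD and commute. Hence
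\[
\|Lf\|^2\ge\sum_{\Gamma\in\binom{[p]}3}\Big\|\sum_{\alpha\subset\Gamma}L_\alpha f\Big\|^2-(p-3)\sum_\alpha\|L_\alpha f\|^2.
\]
For each $\Gamma$, condition on the color classes outside $\Gamma$ and apply Lemma~\ref{lem:three} to the remaining induced subgraph. Consider a character $\chi_S$ of an $\alpha$-cube with $|T_S|=k$. Each edge of $G^+$ leaving $T_S$ is counted for exactly one $\Gamma\supset\alpha$, and there are at most $(p-s)k-2(k-1)$ such edges. So this character receives a total coefficient of at least
\[
\frac{(p-2)(k+2)-(p-s)k+2(k-1)}{2k^2}-\frac{p-3}{k^2}=\frac s{2k}.
\]
This shows that $L^2\succeq\frac s2L$.

The colorings in which each $z_c$ has color $c$ form a copy of $\Omega$. This copy is closed under flips of eligible components, and on it these components are exactly the Kempe trees. By Lemma~\ref{lem:erg}, the kernel of $L$ on $L^2(\mu)$ consists of the constants. Therefore $\Var_\mu(f)\le\frac2s\langle f,Lf\rangle$.

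Finally, on a cube, the squared Fourier coefficients of the sets $S\ni T$ add up to $\frac14\E(\nabla_Tf)^2$. Hence $\langle f,Lf\rangle\le\frac14\E_\mu\sum_T(\nabla_Tf)^2/|T|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cutoff}]
Let $f_v=\E[f\mid x_v]-\E f$ and $F=\sum_vf_v$. By Cauchy--Schwarz,
\[
\frac{(\nabla_TF)^2}{|T|}\le2\sum_{v\in T}\big(f_v(\bx)^2+f_v(\bx^T)^2\big).
\]
Flipping is an involution and each vertex lies in at most $q$ trees. So Lemma~\ref{lem:poincare} gives $\Var(F)\le r\sum_v\|f_v\|^2$. Since $\sum_v\|f_v\|^2=\operatorname{Cov}(F,f)$, we conclude that
\[
\sum_v\Var\big(\E[f\mid x_v]\big)\le r\Var(f).
\]
The same holds in every pinned instance.

Let $\Lambda$ contain each vertex independently with probability $\tau$, and put $R(\tau)=\E\Var(f\mid\bx_\Lambda)$. Then
\[
-R'(\tau)=\frac1{1-\tau}\,\E\sum_{v\notin\Lambda}\Var\big(\E[f\mid\bx_\Lambda,x_v]\bigm|\bx_\Lambda\big)\le\frac{r}{1-\tau}R(\tau).
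\]
Thus $R(1/r)\ge(1-1/r)^r\Var(f)\ge\frac14\Var(f)$. We bound $R(1/r)$ by applying Lemma~\ref{lem:poincare} to the pinned instances. A tree $T$ avoids $\Lambda$ with probability at most $e^{-|T|/r}$, and the lemma follows.
\end{proof}

\section{A Constrained Inequality on Product Spaces}
Let $\bz=(z_1,\dots,z_N)$ have independent coordinates with finite ranges, indexed by the vertices of a tree. Some values of each coordinate are declared \emph{good}. Let $c_j(\bz)$ be the indicator that coordinate $j$ or one of its neighbors is good. Let $\bz^{(j)}$ be $\bz$ with coordinate $j$ resampled, and define
\[
\cF_j(g)=\E\Big[c_j(\bz)\,c_j(\bz^{(j)})\big(g(\bz)-g(\bz^{(j)})\big)^2\Big]\qquad\text{and}\qquad\cF=\sum_j\cF_j.
\]

\begin{lemma}\label{lem:product}
Suppose that each coordinate is good with probability at least $15/16$. Then for every $g$ there is a constant $m$ such that
\[
\E\big[\I\{\text{some coordinate is good}\}\,(g-m)^2\big]\le5\,\cF(g).
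\]
\end{lemma}
\begin{proof}
Number the coordinates in breadth-first order from the root $1$. Then the parent $p(j)$ precedes $j$, and the set $C(p)$ of children of $p$ is an interval. We take $m=\E[g\mid1\text{ is good}]$.

\paragraph{The root is good.}
In this step we condition on the root being good. The measure is still a product, and $E_J$ denotes averaging over the coordinates in $J$. For a non-leaf $p$, let $J(p)$ consist of all coordinates before $C(p)$ other than $p$. Put $h_p=(I-E_{C(p)})E_{J(p)}g$. The martingale decomposition gives
\[
\Var(g)=\|(I-E_1)g\|^2+\sum_p\|E_ph_p\|^2.
\]
Let $E_p^+$ average over $z_p$ conditioned on being good. For any $h$, Cauchy--Schwarz gives
\[
(E_ph-E_p^+h)^2\le\tfrac1{15}E_p\big[(h-E_ph)^2\big]\qquad\text{and}\qquad(E_p^+h)^2\le\tfrac{16}{15}E_p\big[\I\{p\text{ good}\}h^2\big].
\]
Consequently,
\[
\|E_ph_p\|^2\le\tfrac2{15}\|(I-E_p)h_p\|^2+\tfrac{32}{15}\|\I\{p\text{ good}\}h_p\|^2.
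\]
Since $J(p)\supseteq\{1,\dots,p-1\}$, we have $\|(I-E_p)h_p\|\le\|(I-E_p)E_{\{1,\dots,p-1\}}g\|$. The squares of the right side add up to at most $\Var(g)$. Since $p\notin J(p)\cup C(p)$, the Jensen and Efron--Stein inequalities give
\[
\|\I\{p\text{ good}\}h_p\|^2\le\sum_{j\in C(p)}\|\I\{p\text{ good}\}(I-E_j)g\|^2\le\tfrac12\cdot\tfrac{16}{15}\sum_{j\in C(p)}\cF_j(g).
\]
Here the factor $16/15$ removes the conditioning on the root. Similarly, $\|(I-E_1)g\|^2\le\frac12(\frac{16}{15})^2\cF_1(g)$. Altogether $\frac{13}{15}\Var(g)\le(\frac{16}{15})^2\cF(g)$, so the conditional variance is at most $2\cF(g)$.

\paragraph{Moving a good coordinate towards the root.}
We return to the original measure. Let $B_j$ be the event that $j$ is the first good coordinate. Put $u_j=\E[\I_{B_j}(g-m)^2]$ and $U=\sum_ju_j$. We have shown that $u_1\le2\cF(g)$, and we must bound $U$.

For $j\ge2$, let $\bz'$ be $\bz$ with coordinate $p(j)$ resampled conditioned on being good. Let $B_j'$ be the event that the first two good coordinates are $p(j)$ and $j$. On $B_j$ the coordinate $p(j)$ is not good, so
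\[
\E\big[\I_{B_j}(\bz)(g(\bz')-m)^2\big]\le\tfrac1{15}\E\big[\I_{B_j'}(g-m)^2\big].
\]
The events $B_j'$ are disjoint, so these terms add up to at most $U/15$.

On $B_j$ the coordinate $j$ is good, so $c_{p(j)}=1$ both before and after the resampling. The events $B_j$ are disjoint too. Hence the terms $\E[\I_{B_j}(\bz)(g(\bz)-g(\bz'))^2]$ add up to at most $\frac{16}{15}\cF(g)$. It follows that
\[
U-u_1\le\tfrac2{15}U+\tfrac{32}{15}\cF(g),
\]
which gives $U\le5\cF(g)$.
\end{proof}

\section{From Edge Updates to Vertex Updates}
This section proves Theorem~\ref{thm:tech}, and we assume its hypotheses throughout. All degrees are less than $q$, and $q\ge4$, so absolute constants can be absorbed in $q^{O(1)}$.

We call two colorings \emph{close} if they agree outside a connected set $W$ of at most $200$ vertices, and each of them has a free vertex in $W$. Let
\[
\Phi(f)=\sum_{(\bx,\by)\text{ close}}\mu(\bx)\big(f(\bx)-f(\by)\big)^2.
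\]
We use two lemmas, which are proved after the theorem.

\begin{lemma}\label{lem:close}
For every $f$, we have $\Phi(f)\le q^{O(1)}\cE(f)$.
\end{lemma}

\begin{lemma}\label{lem:blocks}
Suppose $G$ has diameter at least $28$. For every $f:\Omega\to\R$ there is a family of disjoint, pairwise non-adjacent, connected sets of at most $16$ vertices, called blocks, with union $S$, such that:
\begin{enumerate}
\item every vertex is within distance $16$ of $S$;
\item given any coloring outside a block, the block contains a free vertex with probability at least $15/16$;
\item $\Var_\mu(f)\le Aq^{O(1)}\|D_Sf\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:tech}]
We first extend $f$ to $\Omega$. If a complete graph has a frozen coloring, then all its lists equal the same set of $n$ colors, and $\Omega^*=\emptyset$. So if frozen colorings exist, we may fix an induced path $w_0u_0v_0$. Let $\pi:\Omega\to\Omega^*$ exchange the colors of $u_0$ and $v_0$ in each frozen coloring and fix all other colorings. By Fact~\ref{fact:thaw}, $w_0$ is free in $\pi\bx$ whenever $\bx$ is frozen. The map $\pi$ is at most two-to-one. We set $f(\bx)=f(\pi\bx)$.

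We have $\Var_{\mu^*}(f)\le\Var_\mu(f)/\mu(\Omega^*)$ and $\langle f,Df\rangle_{\mu^*}=\cE(f)/\mu(\Omega^*)$. By Lemma~\ref{lem:close}, it is enough to prove
\begin{equation}\label{eq:goal}
\Var_\mu(f)\le Aq^{O(1)}\Phi(f).
\end{equation}

Suppose first that the diameter is at most $27$, so that $|E|\le q^{O(1)}$. If $\bx$ and $\by$ agree outside an edge $e$, then $\pi\bx$ and $\pi\by$ differ in at most four vertices. These vertices, together with a free vertex of each of $\pi\bx$ and $\pi\by$, lie in a connected set of size at most $1+5\cdot27$. So $\pi\bx$ and $\pi\by$ are close. It follows that $\|D_ef\|^2\le4\Phi(f)$, and \eqref{eq:goal} follows from \eqref{eq:edge}.

Now suppose that the diameter is at least $28$, and take the blocks of Lemma~\ref{lem:blocks}. Join two blocks if their distance is at most $33$. This graph is connected, because blocks nearest to the two ends of an edge of $G$ are equal or joined. Fix a spanning tree of it. Call a block good if it contains a free vertex, and let $\cG$ be the event that some block is good.

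Given the colors outside $S$, the blocks are independent, and whether a block is good depends only on its own colors. So Lemma~\ref{lem:product} applies. Every pair of colorings that contributes to $\cF$ is close: we take for $W$ either one block, or two blocks and a shortest path between them. Such a pair, if its members are distinct, determines the resampled block. Averaging over the colors outside $S$, we obtain a function $m$ of these colors with
\begin{equation}\label{eq:good}
\E_\mu\big[\I_{\cG}(f-m)^2\big]\le5\Phi(f).
\end{equation}

It remains to treat $\bx\notin\cG$. Choose a free vertex $v$ of $\pi\bx$, taking $v=w_0$ if $\bx$ is frozen. Let $K$ be a block nearest to $v$. Obtain $\by$ from $\bx$ by recoloring $K$ so that it becomes good. Then $\by\in\cG$ and $m(\by)=m(\bx)$. Since $K$ is the only good block of $\by$, each $\by$ arises from at most $q^{16}$ colorings $\bx$.

The colorings $\pi\bx$ and $\by$ are close. Indeed, we take for $W$ the block $K$ and a shortest path from $v$ to $K$, adding $u_0$ and $v_0$ if $\bx$ is frozen. Writing $f(\bx)-m=(f(\pi\bx)-f(\by))+(f(\by)-m)$, we get
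\[
\E_\mu\big[\I_{\cG^c}(f-m)^2\big]\le4\Phi(f)+2q^{16}\,\E_\mu\big[\I_{\cG}(f-m)^2\big].
\]
Together with \eqref{eq:good}, this gives $\|D_Sf\|^2\le\|f-m\|^2\le q^{O(1)}\Phi(f)$. Part 3 of Lemma~\ref{lem:blocks} now proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
Let $\bx$ and $\by$ be close, with the set $W$. If some vertex of $W$ has degree at least $3$ in $G$, let $W'$ be $W$ together with three neighbors of that vertex. Otherwise let $W'=W$. Pin all vertices outside $W'$.

In the first case, Theorem~\ref{thm:conn} joins $\bx$ to $\by$ by Glauber moves in $W'$. In the second case, $|\cL_v|\ge4\ge\deg(v)+2$ on $W'$, and Lemma~\ref{lem:erg} does the same. A shortest such path has at most $q^{203}$ moves.

If the path of a pair uses a given move at a vertex $v$, then both colorings of the pair agree with that move outside a connected set of at most $203$ vertices containing $v$. So each move is used by $q^{O(1)}$ pairs. By Cauchy--Schwarz, $\Phi(f)\le q^{O(1)}\cW_1(f)$, and we finish with \eqref{eq:W1}.
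\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:blocks}]
Every vertex is the start of a shortest path with $14$ edges. For each edge $e$, take such a path $p_0\dots p_{14}$ from an endpoint of $e$, and let $K_e=e\cup\{p_0,\dots,p_{14}\}$.

The four triples $\{p_{4j},p_{4j+1},p_{4j+2}\}$ with $0\le j\le3$ are pairwise non-adjacent induced paths. Given all other colors they are independent, and whether a triple contains a free vertex depends only on its own colors. The exchange in Fact~\ref{fact:thaw} is injective, so each triple contains a free vertex with probability at least $1/2$. Thus every $K_e$ satisfies part 2.

We say that two of these sets \emph{conflict} if they meet or are adjacent. Each conflicts with fewer than $M=q^{O(1)}$ others. So we can split them into at most $M$ conflict-free layers, with unions $S_1,S_2,\dots$. The projections of non-conflicting sets commute, and their product over layer $k$ is $P_{S_k}$.

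We now follow the proof of the detectability lemma in \cite{AAV16}. List the sets layer by layer as $K_1,\dots,K_N$. Put $f_0=f$, $f_j=P_{K_j}f_{j-1}$ and $d_j=\|f_{j-1}-f_j\|$. Then $\Var(f)=\Var(f_N)+\sum_jd_j^2$.

Fix $i$. We have $D_{K_i}f_i=0$. In a later step $j$, the norm $\|D_{K_i}f_j\|$ does not increase if $K_j$ does not conflict with $K_i$, and it increases by at most $d_j$ otherwise. By Cauchy--Schwarz, $\sum_i\|D_{K_i}f_N\|^2\le M^2\sum_jd_j^2$. Applying \eqref{eq:edge} to $f_N$ gives
\[
\Var(f)\le(1+AM^2)\sum_jd_j^2.
\]

Let $g_k=P_{S_k}\cdots P_{S_1}f$. Then $\sum_jd_j^2=\|f\|^2-\|f_N\|^2=\sum_k\|D_{S_k}g_{k-1}\|^2$. Both $\|f-g_k\|$ and $\|D_{S_k}g_{k-1}\|$ are at most $\|D_{S_k}f\|+\|f-g_{k-1}\|$. By induction they are at most $\sum_{l\le k}\|D_{S_l}f\|$. Therefore
\[
\Var(f)\le2AM^5\max_k\|D_{S_k}f\|^2.
\]

Take a layer that attains the maximum, and extend it to a maximal conflict-free family of sets $K_e$. This can only increase $\|D_Sf\|$, so part 3 holds. By maximality, every $K_e$ meets or is adjacent to $S$, which gives part 1.
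\end{proof}

\section{Tightness}\label{sec:tight}

\paragraph{The number of colors.}
Let $q=\Delta\ge3$, and attach a path of any length to one vertex of $K_\Delta$. The end of the path is always free, so $\Omega^*=\Omega$. No vertex of the clique can ever move, so the chain is reducible on $\Omega^*$.

We also cannot drop the requirement of four colors. For $3$-colorings of a cycle, write the difference along each edge as $\pm1$ modulo $3$. Glauber moves preserve the sum of these signs, so the chain is reducible on $\Omega^*$ for long cycles.

\paragraph{The dependence on $n$.}
A non-constant function of a single vertex satisfies $\langle f,Df\rangle_{\mu^*}\le\Var_{\mu^*}(f)$, so the gap is at most $1/n$.

The $\Omega(n^2)$ lower bound on the mixing time at $q=\Delta+1$ is from \cite{BBP21}, and we recall the reason for it. Take $m$ copies of $K_{\Delta+1}$, delete an edge $a_jb_j$ from the $j$th copy, and add the edges $b_ja_{j+1}$ cyclically. Coloring all copies in the same way with distinct colors gives a frozen coloring $\bx$. Start the chain from $\pi\bx$.

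A free vertex can appear at distance $d$ from the initial ones only after $d$ vertices along a path have been updated in order. Within $t$ steps, this has probability $O_\Delta\big((e\Delta t/(dn))^d\big)$. So for $\Omega_\Delta(n^2)$ steps, with high probability, a fixed constant fraction of the copies contains no free vertex. Under $\mu^*$ this event has probability $2^{-\Omega(m)}$, by Fact~\ref{fact:thaw}.

\appendix
\section{Proof of Lemma~\ref{lem:three}}\label{app:three}
The argument is Mizgerd's \cite[Section 2]{M26}. We use counting measure on the $3$-colorings of the multigraph $H$.

Give each vertex a mass $m_v>0$, and put $b_v=(3-\deg v)/2$. Write $m_T$ and $b_T$ for the sums over $T$. For a tree, $b_T=(|T|+2-|\partial T|)/2$. Let $T_S$ now be an eligible member of $S$ of least mass, with ties resolved in favor of larger $b_T$. Let $L_\alpha$ and $B_\alpha$ have the multipliers $1/m_{T_S}$ and $b_{T_S}/m_{T_S}^2$, and let $L$ and $B$ be their sums over $\alpha$.

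We prove $\|Lf\|^2\ge\langle f,Bf\rangle$ by induction on the number of vertices. Unit masses then give the lemma, since any other tie rule only lowers the right side.

\paragraph{Shifting the masses.}
If $b_u\le0$ for all unmarked $u$, then $B\preceq0$ and we are done. Otherwise let $m'=m-tb$, where $t>0$ is the first time an unmarked vertex $v$ has mass zero. Then $\deg v\le2$. We may assume that $v$ is unique and that disjoint sets of unmarked vertices never tie under $m$ or $m'$. To arrange this, replace $m$ by $m-\varepsilon b$ plus a generic $o(\varepsilon)$ perturbation, and let $\varepsilon\downarrow0$.

Define $L'$ and $B'$ from $m'$, with multiplier zero when $S$ contains the component $\{v\}$. Let $g=Lf$. Any $k=P_vk$ with $\langle k,L'k\rangle=0$ satisfies $Lk=0$, and so is orthogonal to $g$. Hence there is $h=P_vh$ with $P_vL'h=P_vg$. Put $\rho=g-L'h$, so that $P_v\rho=0$.

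Fix the colors outside $v$, and let $a_v$ be the number of colors available at $v$. If both colors of $\alpha=\{i,j\}$ are available and $v$ has color $i$, put $\rho_\alpha=(\rho(i)-\rho(j))/a_v$. Otherwise put $\rho_\alpha=0$. Then $\sum_\alpha\rho_\alpha=\rho$ and $\sum_\alpha\|\rho_\alpha\|^2=\sum_{\bx}2\rho^2/a_v$. Moreover, $\rho_\alpha$ involves only characters that contain $\{v\}$.

So $g_\alpha=L_\alpha f$ and $g_\alpha'=L_\alpha'h+\rho_\alpha$ both add up to $g$. Let $x$ and $y$ be their coefficients at $\chi_S$, and let $T$ and $T'$ be the lightest eligible members of $S$ under $m$ and $m'$. We have $tb_T\le m_T-m'_{T'}\le tb_{T'}$, and therefore
\[
t(b_{T'}y^2-b_Tx^2)\ge(m_T-m'_{T'})(y^2-x^2)\ge2(m_Tx-m'_{T'}y)(y-x).
\]
Here $m_Tx$ and $m'_{T'}y$ are the coefficients of $f$ and $h$. By Parseval, the right side sums to $2\langle f-h,\sum_\alpha(g_\alpha'-g_\alpha)\rangle=0$. Thus
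\begin{equation}\label{eq:shift}
\langle f,Bf\rangle\le\langle h,B'h\rangle+\sum_{\bx}\frac{2b_v}{a_v}\rho^2.
\end{equation}
It remains to bound the right side by $\|g\|^2$. Let $L^0$ and $B^0$ be the operators of $H_0=H-v$ with masses $m'$.

\paragraph{Degree at most one.}
Here $a_v=2b_v$ and $L'h=L^0h$. Also $\langle h,B'h\rangle=a_v\langle h,B^0h\rangle$. Indeed, if $v$ is a leaf, the two extensions of a tree through its neighbor change $b_T$ by $+\frac12$ and $-\frac12$. Since $\|g\|^2=a_v\|L^0h\|^2+\|\rho\|^2$, the induction hypothesis finishes this case.

\paragraph{Degree two.}
Let $u_1,u_2$ be the neighbors of $v$. Obtain $H_1$ from $H_0$ by identifying them and adding their masses. The new vertex is marked if either of them was marked, or if $u_1=u_2$. If they are adjacent, all terms involving $H_1$ are absent. Let $L^1$ and $B^1$ be the operators of $H_1$. On the colorings where $u_1$ and $u_2$ agree, put $z_\alpha=L^1_\alpha h-L^0_\alpha h$.

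Where $u_1$ and $u_2$ differ, $\rho=0$ and $g=L^0h$. Suppose both have color $i$, and let $j,k$ be the other colors. Then $L'h$ takes the values $G_j=L^0h+z_{ij}$ and $G_k=L^0h+z_{ik}$ on the two extensions, and $z_{jk}=0$. The remainder takes the values $\pm\rho$, and
\[
(G_j+\rho)^2+(G_k-\rho)^2-\rho^2\ge2G_jG_k=(L^0h)^2+(L^1h)^2-z_{ij}^2-z_{ik}^2.
\]
By \eqref{eq:shift} and the induction hypothesis for $H_0$ and $H_1$, it is enough to show that
\begin{equation}\label{eq:cube}
\|z_\alpha\|^2\le\langle h,B^0_\alpha h\rangle+\langle h,B^1_\alpha h\rangle-\langle h,B'_\alpha h\rangle.
\end{equation}
We check this over each $\alpha$-cube of $H_0$. Unless both $u_1$ and $u_2$ have colors in $\alpha$, both sides vanish. Otherwise, the extensions in which $v$ has the third color form a copy of this cube. The other extensions form a copy of the corresponding cube of $H_1$.

Give ineligible components infinite mass. Fix a set $R$ of components that avoid $u_1$ and $u_2$, and let $M\le\infty$ be the least mass in $R$. We compare the terms of \eqref{eq:cube} that belong to $R$.

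Suppose $u_1$ and $u_2$ lie in one component $C$. Its $b$-value is larger by $1$ in $H_0$ than in $H$. If their colors differ, the left side is zero and the right side is nonnegative. If their colors agree, $C$ is ineligible in $H_1$. The character of $R\cup\{C\}$ then matters only when $m'_C<M$, and \eqref{eq:cube} reduces to $(1/m'_C-1/M)^2\le(1/m'_C)^2$.

Suppose instead that they lie in distinct components $C_1,C_2$ of masses $m_1,m_2$. Orient the signs so that $u_1$ and $u_2$ agree when the signs do, and divide \eqref{eq:cube} by half the size of the cube. The $b$-value of each $C_j$ is larger by $\frac12$ in $H_0$ than in $H$. The $b$-value of the merged component is smaller by $1$ in $H_1$ than in $H$.

The character of $R\cup\{C_1,C_2\}$ restricts to $\chi_R$. It is handled as in the previous case, with $\min\{m_1,m_2\}$ in place of $m'_C$. Let $h_j$ be the coefficient of $h$ at $R\cup\{C_j\}$, and let $y_j=h_j/m_j$. If $m_1+m_2<M$, put $\theta=m_1/(m_1+m_2)$. The required inequality is
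\[
\big((1-\theta)y_1+\theta y_2\big)^2\le y_1^2+y_2^2-\big(\theta y_1+(1-\theta)y_2\big)^2,
\]
which follows from convexity. Otherwise it is
\[
\Big(\sum_{j:m_j<M}(1-m_j/M)y_j\Big)^2\le\sum_{j:m_j<M}y_j^2,
\]
which holds because the weights on the left are nonnegative and add up to at most $1$. \qed

\end{document}
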